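\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}

\newtheorem{Teo}{Theorem}
\newtheorem{Lema}[Teo]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{Smooth moduli schemes of semistable rank 2 sheaves on $\mathbb{P}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent For every $n\ge3$ we determine all smooth Gieseker--Maruyama moduli schemes of semistable rank 2 sheaves on $\PP^n$. On $\PP^3$ these are the schemes with maximal $c_3$ other than $\MM(0,2,4)$, the schemes $\MM(-1,c,c^2-2)$ with $c\ne2,3$, and $\MM(0,0,-6)$. In higher dimension there are further infinite series, formed by elementary transformations whose singular loci have components of several dimensions.
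\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\MM$ be the Gieseker--Maruyama moduli scheme of semistable rank 2 sheaves with a fixed Hilbert polynomial on $\PP^n$, $n\ge3$. In this article we decide when $\MM$ is smooth. The corresponding problem was solved for Hilbert schemes by Skjelnes and Smith \cite{SS}, and for Quot schemes of trivial bundles by Skjelnes, Smith and Stillman \cite{SSS}. For rank 2 sheaves it has remained open even on $\PP^3$, see the introduction of \cite{ABJR}. The following is known about the schemes $\MM(c_1,c_2,c_3)$ on $\PP^3$:
\begin{enumerate}[(i)]
\item if $c_3$ is maximal for the given $c_1,c_2$, the scheme is smooth, with the single exception of $\MM(0,2,4)$ (Okonek--Spindler \cite{OS} for $c_2\ge6$, Schmidt \cite{Sch} in general);
\item $\MM(-1,1,-1)$ is smooth, and $\MM(-1,1,c_3)$ is singular for $c_3\le-3$ \cite{ABJR};
\item $\MM(-1,c,c^2-2)$ is connected and reducible for $c=2,3$, and is irreducible and generically smooth for $c\ge4$ \cite{AJT}, \cite{AJO}; the paper \cite{AJO} also lists the nonempty schemes;
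\item elementary transformations along points, curves, or both, produce many reducible schemes \cite{JMT}, \cite{IT}, \cite{AJT}.
\end{enumerate}

To state the answer we index the Hilbert polynomials. Put $[a,j](t)=\chi(\OO_{\PP^a}(t-j))$. A \textit{tail} is a sequence of integers $b=(b_1\ge\dots\ge b_r\ge0)$, $r\ge0$. It is \textit{positive} if it contains no zero. The empty tail is positive and satisfies any upper bound imposed on $b_1$. Put $p_b=\sum_{i=1}^r[b_i,i-1]$. The $p_b$ are distinct, and they are exactly the Hilbert polynomials of projective schemes \cite{G}. We consider the moduli schemes given by the following values of $\chi(E(t))$; the subscript is $c_1$.
\begin{align*}
\MM_1(c,b):&\quad 2[n,0]+[n-1,c-1]-p_b(t-c+1),&&c\ge1,\ b_1\le n-3;\\
\MM_0(d):&\quad 2[n,0]-d,&&d=0\text{ or }d\ge2;\\
\MM_0(e,1,b):&\quad 2[n,0]-[e,0]-[e-1,0]-p_b(t-1);\\
\MM_0(e,d,b):&\quad 2[n,0]-[e,0]-\textstyle\sum_{i=0}^{d-2}[e,i]-p_b(t-d+1),&&d\ge2.
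\end{align*}
In the last two lines $1\le e\le n-2$ and $b_1\le e-1$. We always write $N=n-e$.

\begin{Teo}\label{main}
Let $n\ge3$. Up to twist, the nonempty moduli schemes of semistable rank 2 sheaves on $\PP^n$ are exactly those listed above.
\begin{enumerate}[(1)]
\item $\MM_1(c,b)$ is smooth if and only if $b$ is positive, or $b=(0)$ and $(n,c)\ne(3,2),(3,3)$.
\item $\MM_0(d)$ is smooth if and only if $d=0$ or $d=3$.
\item $\MM_0(e,d,b)$ is smooth if and only if $b_1\le e-2$ and one of the following holds:
\begin{enumerate}[(a)]
\item $d=1$ and $b=\emptyset$;
\item $d\ge3$ and $b$ is positive, excluding the case $d=3$, $b=\emptyset$, $N\ge3$;
\item $N=2$, $d=2$, and $b$ is positive and nonempty;
\item $N=2$, $d=1$, and $b$ is positive with $r\ge2$ and $b_1=n-4$;
\item $N=2$, $d\in\{2,3\}$, and $b=(0)$.
\end{enumerate}
\end{enumerate}
\end{Teo}

For $n=3$ the smooth schemes are therefore
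\begin{gather*}
\MM(-1,c,c^2)\ \ (c\ge1),\qquad \MM(-1,c,c^2-2)\ \ (c=1\text{ or }c\ge4),\\
\MM(0,0,0),\quad\MM(0,0,-6),\quad\MM(0,1,0),\quad\MM(0,c,c^2-c+2)\ \ (c\ge3).
\end{gather*}
We know of no earlier classification for any $n\ge3$. The proof does not use (i)--(iii).

Sheaves with the above Hilbert polynomials are constructed as follows. Let $\Lambda$ be a linear space of dimension $>b_1$. The \textit{flag scheme} of type $\emptyset$ is empty. If $b$ consists of $m$ entries equal to $b_1$ followed by a tail $b'$ of smaller entries, a flag scheme $Z\subset\Lambda$ of type $b$ is given by $\II_{Z/\Lambda'}=u\II_{Z'/\Lambda'}$. Here $\Lambda'\subset\Lambda$ is a linear space of dimension $b_1+1$, $u\ne0$ is a form of degree $m$ on $\Lambda'$, and $Z'\subset\Lambda'$ is a flag scheme of type $b'$. These schemes, the residual flags of \cite{SS}, form an irreducible family with Hilbert polynomial $p_b$.

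Write $\OO=\OO_{\PP^n}$, and let $v_1,v_2$ be a basis of $H^0(2\OO)$. For a linear space $\Lambda$ and a codimension 2 subspace $D=\{l_1=l_2=0\}\subset\Lambda$, empty if $\Lambda$ is a line, put
$$G(\Lambda,D)=\ker\big(2\OO\twoheadrightarrow\II_{D/\Lambda}(1)\big).$$
This sheaf is generated by $\sigma=l_1v_1+l_2v_2$ and the $xv_j$, where $x$ runs through the linear equations of $\Lambda$. Its relations are linear: they are the Koszul relations and $x\sigma=l_1(xv_1)+l_2(xv_2)$. We define \textit{standard sheaves} $E$ of three types, where $Z$ is a flag scheme of type $b$.
\begin{enumerate}[(I)]
\item Let $Z\subset H=\{h=0\}$ lie in a hyperplane, and let $f,g$ be forms of degree $c$ which are linearly independent on $H$. Let $F$ be the cokernel of $(f,g,h):\OO(-c)\to2\OO\oplus\OO(1-c)$, and put $E=\ker(F\to\OO_H(1-c)\to\OO_Z(1-c))$.
\item Let $d\ge2$, $\dim\Lambda=e+1$, $Z\subset\Lambda$, and let $f\ne0$ be a form of degree $d$ on $\Lambda$ with $f\II_{Z/\Lambda}\subset\II_{D/\Lambda}$. Put $E=\ker\big(2\OO\to(\II_{D/\Lambda}/f\II_{Z/\Lambda})(1)\big)$.
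\item Let $\dim\Lambda=e$, let $\lambda$ be a linear functional on the linear equations $x$ of $\Lambda$, and let $Z\subset\{x=\lambda(x)l_1\text{ for all }x\}$. Let $E$ be the kernel of the map $G(\Lambda,D)\to\OO_Z(-1)$ given by $\sigma\mapsto1$, $xv_1\mapsto\lambda(x)$, $xv_2\mapsto0$.
\end{enumerate}
Their Hilbert polynomials are those of $\MM_1(c,b)$, $\MM_0(e,d,b)$ and $\MM_0(e,1,b)$, respectively. A \textit{general} standard sheaf is one with general data, where in (II) we take $f$ vanishing on $D$.

Sheaves of type (I) are $\mu$-stable, because $\Hom(F,\OO)=0$. The kernel of an epimorphism $2\OO\to Q$ with $\operatorname{codim}Q\ge2$ is stable if and only if, for every nonzero $v\in H^0(2\OO)$, the Hilbert polynomial of $\OO v\subset Q$ exceeds half that of $Q$. In (III) every $\OO v$ has dimension $e$, so $E$ is stable. In (II) the Hilbert polynomial of $Q/\OO v$ is at most $[e,0]$, so $E$ is stable unless $d=2$ and $b=\emptyset$. For a general sheaf of type (II) every $\OO v$ has multiplicity $d$. Hence \textit{a general standard sheaf and all its subsheaves of finite colength are stable}. Finally, the kernel of a general map from $2\OO$ onto the structure sheaf of $d$ distinct points is semistable for $d=2$ and stable for $d\ge3$. Thus all the listed schemes are nonempty.

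As is usual for Hilbert schemes, smoothness need only be checked at the points fixed by a Borel subgroup. We describe these points in Section \ref{borel}. In Section \ref{defs} we compare the deformations of an elementary transformation with those of its defining data; comparisons of this kind were used to find components in \cite{JMT} and \cite{IT}. Theorem \ref{main} follows from Lemma \ref{poly} and Theorems \ref{smooth} and \ref{singular}.

The base field $\kk$ is algebraically closed of characteristic 0, $S=\kk[x_0,\dots,x_n]$, and $H^1_*(E)=\bigoplus_tH^1(E(t))$. A subscript $A$ denotes a flat deformation over an Artinian local $\kk$-algebra $A$. We use the following part of \cite[Theorem A]{SS}: \textit{if $b$ is positive and $b_1<m$, then $\mathrm{Hilb}^{p_b}(\PP^m)$ is smooth.}

\section{Some properties of Borel-fixed semistable sheaves}\label{borel}

Let $B\subset GL_{n+1}$ be the Borel subgroup preserving the spans of $x_0,\dots,x_i$, with diagonal torus $\mathbb T$ and unipotent radical $U$. The Lie algebra of $U$ is spanned by $\partial_{kl}=x_k\partial/\partial x_l$, $k<l$. Every nonempty closed $B$-invariant subset of $\MM$ contains a fixed point. The polystable sheaf at such a point admits a $B$-linearization, since its stable summands are $B$-invariant and central extensions of $B$ by $\mathbb G_m$ split. We normalize it so that $c_1\in\{0,1\}$ and call it a \textit{Borel sheaf}.

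The associated subvarieties of an equivariant sheaf are $B$-invariant, so $x_n$ is a nonzerodivisor on it. The hyperplane $x_n=0$ has a dense orbit and is thus a general hyperplane. Consequently, restriction to $\PP^m=\{x_{m+1}=\dots=x_n=0\}$, $m\ge1$, is exact on equivariant sheaves and preserves torsion freeness. We write $E_m=E|_{\PP^m}$.

For $k=1,2$ let $R_k$ be the sheaf generated by $s$ in degree $0$ and $w_0,w_1$ in degree $k-1$, with the relation $x_1w_0-x_0w_1=x_2^ks$.

\begin{Lema}\label{hull}
Let $E$ be a Borel sheaf. If $c_1=1$, then $E^{\vee\vee}\simeq R_1$. If $c_1=0$, then $E^{\vee\vee}$ is $2\OO$ or $R_2$.
\end{Lema}
\noindent\textit{Proof.} A $B$-eigenvector among the sections of lowest degree gives an exact triple
$$0\to\OO(m)\to E^{\vee\vee}\to\II_Y(m')\to0,\qquad m\le m'.$$
If $Y=\emptyset$, the triple splits and $E^{\vee\vee}=2\OO$. Otherwise $Y$ has pure codimension 2, has no embedded components, and is generically a complete intersection. Its ideal is Borel-fixed, hence equals $(x_0,x_1^a)$. The extension class is a $B$-eigenvector in $H^0(\OO_Y(k))$, $k=a+1+m-m'$, which is invertible at the generic point of $Y$. So it is a multiple of $x_2^k$, and either $k=0$ or $a=1$. If $k=0$, then $E^{\vee\vee}=\OO(m+1)\oplus\OO(m+a)$, contrary to the choice of $m$. Hence $a=1$ and $k\in\{1,2\}$. \hfill$\Box$

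\medskip
Let $E\ne2\OO$ be a Borel sheaf with $c_1=0$. Write
$$P(t)=2\chi(\OO(t))-\chi(E(t))=d\,t^e/e!+\dots,\qquad N=n-e\ge2.$$
For $0\ne v\in H^0(E^{\vee\vee})$ define $X_v$ by $E\cap\OO v=\II_{X_v}v$. Semistability gives
\begin{equation}\label{Xv}
\dim X_v=e,\qquad\deg X_v\ge d/2.
\end{equation}
In particular $(e,d)\ne(0,1)$. If $E^{\vee\vee}=2\OO$ and $U$ acts nontrivially on $H^0(2\OO)$, it acts through one simple root. There are then a $\mathbb T$-eigenbasis $v_1,v_2$ and an index $i$ such that
\begin{equation}\label{root}
\partial_{i,i+1}v_2=v_1,\qquad\partial_{kl}v_j=0\ \text{ in all other cases}.
\end{equation}

\begin{Lema}\label{restr}
We have $H^0(E_m)=0$ for $m>N$, and also for $m=N$ if $d\ge2$.
\end{Lema}
\noindent\textit{Proof.} Let $m\ge N$ and $H^0(E_m)\ne0$. This is a $\mathbb T$-invariant subspace of $H^0(E^{\vee\vee})$. It contains no $B$-eigenvector $v$, because restriction is exact and $X_v\cap\PP^m\ne\emptyset$. So we are in the situation (\ref{root}), with $H^0(E_m)=\kk v_2$ and $i\ge m$. Put $Q=2\OO/E$. The support of $Q/\OO v_1$ misses $\PP^m$, so it has dimension $<e$. Thus at the generic point of $\{x_0=\dots=x_{N-1}=0\}$ we have $Q=\OO_{X_{v_1}}v_1$ and $v_2=fv_1$ for some $f$. By (\ref{root}), $\partial_{i,i+1}f=1$, and for $k<i$
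$$0=\partial_{k,i+1}f=(x_k/x_i)\,\partial_{i,i+1}f=x_k/x_i.$$
Since $i\ge m\ge N$, this forces $i=m=N$ and $d=1$. \hfill$\Box$

\medskip
The next lemma is a form of the regularity argument of Mumford \cite[Lecture 14]{M} and Gotzmann \cite{G}. Put $\hf{a,j}(t)=\dim\kk[x_0,\dots,x_a]_{t-j}$, so that $\sum_{s\le t}\hf{a,j}(s)=\hf{a+1,j}(t)$. We say that $(\psi,\rho)$ \textit{bounds} a sheaf $E$ if $E$ is $\rho$-regular, $h^0(E(t))\le\psi(t)$ for all $t$, and $\psi(t)=\chi(E(t))$ for $t\ge\rho-1$.

\begin{Lema}\label{bound}
Let $E$ be torsion free on $\PP^m$, $m\ge2$, and let $(\psi,\rho)$ bound its restriction $E_H$ to a hyperplane. Suppose that $H^0(E(\tau))=0$ for some $\tau<\rho$, and put $\Psi(t)=\sum_{\tau<s\le t}\psi(s)$. Then $\Psi(t)-\chi(E(t))$ equals, for $t\ge\rho-1$, the constant
\begin{equation}\label{kappa}
\kappa=\sum_{s>\tau}\Big(\psi(s)-h^0(E_H(s))+\dim\ker\big(H^1(E(s-1))\to H^1(E(s))\big)\Big)\ge0,
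\end{equation}
and $\big(\Psi-\sum_{i=0}^{\kappa-1}\hf{0,\rho+i},\ \rho+\kappa\big)$ bounds $E$. If $\kappa=0$, then $h^0(E(t))=\Psi(t)$ for all $t$; if moreover $H^0(E_H(s))=0$ for $s\le\tau$, then $H^1_*(E)=0$.
\end{Lema}
\noindent\textit{Proof.} The first difference of $\Psi(t)-\chi(E(t))$ vanishes for $t\ge\rho$. By the restriction sequence, $\Psi(t)-h^0(E(t))$ is the part of the sum (\ref{kappa}) with $s\le t$. This proves the formula for $\kappa$ and the assertions on $\kappa=0$. Next, $H^i(E(t))=0$ for $i\ge2$, $t\ge\rho-i$, so $h^1(E(\rho-1))\le\kappa$. By \cite{M}, from $t=\rho-1$ on, $h^1(E(t))$ decreases strictly until it vanishes. Hence $h^1(E(\rho-1+i))\le\max(\kappa-i,0)$ for $i\ge0$, which is the required bound. \hfill$\Box$

\medskip
Let $Z\subset\PP^m$ have Hilbert polynomial $p_b$, with $b_1\le m-2$. Apply the lemma with $\tau=-1$ to the successive general linear sections of $\II_Z$. In the last step $\kappa$ is the number of zeros in $b$. So for positive $b$
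\begin{equation}\label{IZ}
H^1_*(\II_Z)=0,\qquad h^0(\II_Z(1))=\begin{cases}m-b_1,&r=1,\\ m-b_1-1,&r\ge2.\end{cases}
\end{equation}
Also, if $a,a'$ are nonempty tails, then $p_a+p_{a'}-1$ is the Hilbert polynomial of two schemes glued at a point, so the tail of $p_a+p_{a'}$ ends with a zero. Filtering a globally generated sheaf by cyclic ones, we obtain:
\begin{equation}\label{cyclic}
\begin{gathered}\text{for positive $b$, a globally generated sheaf with Hilbert polynomial $p_b$}\\ \text{is the structure sheaf of a subscheme.}\end{gathered}
\end{equation}

\begin{Lema}\label{poly}
Every Borel sheaf $E$ belongs to one of the schemes listed in Section \ref{intro}.
\begin{enumerate}[(a)]
\item Let $b$ be positive. If $c_1=1$, then $h^0(E)\ge2$. If $c_1=0$, $e\ge1$ and $d\ge3$, then $h^0(E(1))=2N-1$.
\item Let $b_1\le n-4$. If $c_1=1$, then $H^1_*(E_3)=0$. If $c_1=0$, $N=2$ and $d\ge2$, then $H^1_*(E_3)=0$ and $E_3$ is $(d-1)$-regular.
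\end{enumerate}
\end{Lema}
\noindent\textit{Proof.} We apply Lemma \ref{bound} successively to the sheaves $E_m$, obtaining constants $\kappa_m$.

Let $c_1=1$. By Lemma \ref{hull}, $E_1=\OO_{\PP^1}\oplus\OO_{\PP^1}(1)$ and $H^0(E_m(-1))=0$ for $m\ge2$. Start with $\rho=0$, use $\tau=-1$ throughout, and put $c=\kappa_2+1$. Then
\begin{equation}\label{plane}
\big(2\hf{2,0}+\hf{1,c-1},\ c-1\big)\ \text{ bounds }E_2.
\end{equation}
Let $c_1=0$ and $E\ne2\OO$, so that $E_{N-1}$ is trivial. If $d\ge2$, start with $\rho=1$ and use $\tau=0$, as Lemma \ref{restr} allows. Then $E_N$ is bounded by
$$\big(2\hf{N,0}-\hf{0,0}-\textstyle\sum_{i=0}^{d-2}\hf{0,i},\ d-1\big).$$
If $d=1$, then $(2\hf{N,0}-\hf{0,0},1)$ bounds $E_N$. We use $\tau=0$ from $E_{N+1}$ on, where $\Psi=2\hf{N+1,0}-\hf{1,0}-\hf{0,0}$.

In each case the remaining steps subtract $\sum_i\hf{b_i,j+i-1}$ from the final bound. Here $j$ is $c-1$, $d-1$ or $1$, respectively, and $b$ has $\kappa_m$ entries equal to $n-m$. This gives the listed polynomials. Statement (a) is the case $\kappa_n=0$ of Lemma \ref{bound}, and (b) is the case $\kappa_3=0$. \hfill$\Box$

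\begin{Lema}\label{struct}
Let $E$ be a Borel sheaf.
\begin{enumerate}[(a)]
\item If $E\in\MM_1(c,b)$ and $h^0(E)\ge2$, there are a hyperplane $H$, a subscheme $Z\subset H$ with Hilbert polynomial $p_b$, and an exact triple
\begin{equation}\label{odd}
0\to2\OO\to E\to\II_{Z/H}(1-c)\to0.
\end{equation}
Moreover, $E=\ker(F\to\OO_Z(1-c))$ with $F$ as in {\rm(I)}.
\item If $E\in\MM_0(e,1,b)$ and $b_1\le e-2$, then $E\subset G(\Lambda,D)$ with $\dim\Lambda=e$, and the quotient has Hilbert polynomial $p_b(t-1)$.
\item Let $E\in\MM_0(e,d,b)$, where $d\ge3$, $b$ is positive and $(d,b)\ne(3,\emptyset)$. Then $E$ is given by construction {\rm(II)} for some $Z\subset\Lambda$ with Hilbert polynomial $p_b$. In particular $E$ is stable, and there is an exact triple
\begin{equation}\label{even}
0\to G(\Lambda,D)\to E\to\II_{Z/\Lambda}(1-d)\to0.
\end{equation}
\end{enumerate}
\end{Lema}
\noindent\textit{Proof.} (a) By stability, two independent sections give an injection $2\OO\to E$. As $2\OO$ is reflexive and $E$ is torsion free, the cokernel is pure of codimension 1. It has multiplicity 1, so it is a twisted ideal sheaf on a hyperplane, and its Hilbert polynomial gives (\ref{odd}). The extension class lies in $\Hom(\II_{Z/H}(1-c),2\OO_H(1))=2H^0(\OO_H(c))$. It is therefore a pair $(f,g)$, linearly independent by stability. This argument is valid on $\PP^2$ as well.

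(b) If $E^{\vee\vee}=R_2$, then $d=1$ gives $\dim R_2/E<e$, contrary to (\ref{Xv}). So $E\subset2\OO$. The largest pure quotient of $2\OO/E$ is torsion free of rank 1 on a linear space $\Lambda$ of dimension $e$. It is thus $(f_1,f_2)(k)$ for coprime forms $f_1,f_2$ of degree $k$, and $k\ge1$ by (\ref{Xv}). Comparing the coefficients of $t^{e-1}$ we get $k=1$.

(c) Put $q=N-1$ and $W=H^0(E(1))$, so $\dim W=2q+1$. By (\ref{Xv}), $\deg X_v\ge2$, hence
\begin{equation}\label{few}
\dim(W\cap S_1v)\le q\quad\text{for all }v\ne0.
\end{equation}
Suppose that $E^{\vee\vee}=R_2$. Then $W\not\subset S_1s$, so the $B$-module $W$ contains some $w_0+ls$, $l\in S_1$. Applying $\partial_{12}$ to the relation of $R_2$ gives $\partial_{12}w_0\equiv2x_2s$ modulo $x_0s$. Thus $W$ contains $l's$, where $l'$ involves $x_2$. This is impossible, because $X_s$ is supported on all of $\{x_0=x_1=0\}$. So $E^{\vee\vee}=2\OO$.

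Suppose that $U$ acts trivially on $H^0(2\OO)$. If $x_l$ is the last variable occurring in an element of $W$, with coefficient $v$, then $x_kv\in W$ for all $k<l$, so $l\le q$. Thus $W$ is a $U$-invariant hyperplane in the span of the $x_kv_j$, $k\le q$. It contains all $x_kv_j$ with $k<q$, and also some $x_qv$. This contradicts (\ref{few}).

So (\ref{root}) holds. By (\ref{few}), $x_kv_1\notin W$ for $k\ge q$, and $W$ contains a $\mathbb T$-eigenvector $u=x_jv_2+lv_1$ with $j\ge q$. Comparing weights, $l=0$ unless $j=i$. If $j\ne i,i+1$, then $\partial_{i,i+1}u=x_jv_1\in W$, which is impossible.

If $j=i+1$, then $W$ contains $x_{i+1}v_2$, $x_iv_2+x_{i+1}v_1$, $x_iv_1$, and all $x_kv_1,x_kv_2$ with $k<i$. So $j=q$, and $2\OO/E$ is generated by $v_1,v_2,x_qv_1$ over $\kk[x_{q+1},\dots,x_n]$. Then $P\le2[e,0]+[e,1]$, contrary to the assumption on $(d,b)$.

Hence $j=i$ and $u=x_iv_2+\gamma x_{i+1}v_1$. As $\partial_{i,i+1}u=(1+\gamma)x_iv_1$, we have $\gamma=-1$. Applying $\partial_{k,i+1}$ and $\partial_{ki}$ we get $x_kv_1,x_kv_2\in W$ for $k<i$. So $i=q$ and $E\supset G(\Lambda,D)$ with $\dim\Lambda=e+1$. The quotient is a subsheaf $f\II_{Z/\Lambda}(1)$ of $\II_{D/\Lambda}(1)$, with $\operatorname{codim}_\Lambda Z\ge2$. Its Hilbert polynomial determines $\deg f$ and that of $Z$. \hfill$\Box$

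\begin{Lema}\label{twoterm}
Let $E$ be a Borel sheaf in $\MM_1(c,b)$, or in $\MM_0(n-2,d,b)$ with $d\in\{2,3\}$, and let $b_1\le n-4$. Then $E\subset F$, where $F$ has the Hilbert polynomial corresponding to the empty tail and has a resolution
\begin{equation}\label{res}
0\to L_1\overset{\alpha}{\longrightarrow}L_0\to F\to0
\end{equation}
by sums of line bundles such that $\mathcal Hom(L_1,L_0)$ is globally generated. If $d=2$, then $L_1=2\OO(-2)$ and $L_0=4\OO(-1)$.
\end{Lema}
\noindent\textit{Proof.} The sheaf $E_3$ has such a resolution. For $c_1=1$ this follows from Lemmas \ref{poly}(a) and \ref{struct}(a). For $c_1=0$, Lemma \ref{poly}(b) shows that its module of sections has projective dimension 1, with generators in degrees $1,\dots,d-1$ and relations in degrees $2,\dots,d$.

Let $F/E$ be the largest subsheaf of $E^{\vee\vee}/E$ of dimension $\le n-4$. Then $F_3=E_3$. For $m\ge4$ the sheaf $(E^{\vee\vee}/F)_m$ has no nonzero subsheaf of finite length, so $H^1(F_m(t))=0$ for $t\ll0$. The restriction sequences now give $H^1_*(F_m)=0$ by induction on $m$. Hence the modules of sections of $F$ and $E_3$ have the same graded Betti numbers. \hfill$\Box$

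\begin{Lema}\label{quasi}
Let $n=3$ and $c\ne2,3$. Every Borel sheaf $E\in\MM_1(c,(0))$ has colength 1 in a sheaf $F$ as in {\rm(I)}.
\end{Lema}
\noindent\textit{Proof.} For $c=1$ take $F=R_1$. Let $c\ge4$. If $R_1/E$ has a nonzero subsheaf of finite length, the largest one has length 1 by Lemma \ref{poly}, and its preimage is the required $F$. So we may assume that $H^1_*(E)$ has finite length and, by Lemma \ref{struct}(a), that $h^0(E)<2$. Then in (\ref{kappa}), where $\kappa=1$, the only nonzero term has $s=0$.

By (\ref{plane}), the equality $h^0(E_2(t))=\psi(t)$ for $t=0,1$ means $h^1(E_2(t))=c-2-t$. It holds for $t=1$. Since $c\ge4$ and $h^1(E_2(t))$ decreases strictly, it holds for $t=0$ too. Thus $h^0(E_2)=2$, and the kernel of $x_3$ on $H^1_*(E)$ is one-dimensional, of degree $-1$. So $H^1_*(E)$ is a cyclic $\kk[x_3]$-module, and $H^1_*(E)/x_3H^1_*(E)$ is a one-dimensional submodule of $H^1_*(E_2)$ of negative degree. But (\ref{odd}) on $\PP^2$ embeds $H^1_*(E_2)$ in $H^1_*(\OO_{\PP^1}(1-c))$, whose socle has degree $c-3>0$. This is a contradiction. \hfill$\Box$

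\section{Deformations of elementary transformations}\label{defs}

At a stable point $E$ the scheme $\MM$ prorepresents the deformation functor of $E$. We use three standard facts; see \cite[Section 2.2]{HL} for the first and \cite[Lemma 6.13]{K} for the last.
\begin{enumerate}[(D1)]
\item If $G\subset E$ and $\Ext^1(G,E/G)=0$, then every $E_A$ has a subsheaf $G_A$ with flat quotient.
\item If $F$ has a resolution (\ref{res}) by sums of line bundles, then $H^1_*(F)=0$. So the generators lift, and every $F_A$ is the cokernel of a deformation $\alpha_A$.
\item If $Z\subset\PP^m$ has codimension $\ge2$, every deformation of $\II_Z$ has the form $\II_{Z_A}$.
\end{enumerate}
If $Z$ has codimension $\ge2$ in a hyperplane $H\subset\PP^n$, then every deformation of the $\OO$-module $\II_{Z/H}$ has the form $\II_{Z_A/H_A}$. Indeed, on $\Omega=\PP^n\setminus Z$ its annihilator defines a relative Cartier divisor. As $H^1(\OO_\Omega)=0$ and $H^0(\OO_\Omega(1))=S_1$, this divisor is a hyperplane $H_A$. Its equation annihilates the sheaf everywhere, and (D3) applies.

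\begin{Lema}\label{elem}
Let $0\to E\to F\overset{\varphi}{\to}T\to0$ be an exact triple.
\begin{enumerate}[(a)]
\item If $F$ has depth $\ge3$ at all points of $\operatorname{Supp}T$, then $E$ and the epimorphism $\varphi$ have the same deformations. This also holds on open subsets of $\PP^n$.
\item If $\Hom(T,F)=\Ext^1(T,F)=0$, the space $T^1(\varphi)$ of first order deformations of $\varphi$ is the kernel of a map $\Ext^1(E,E)\to\Ext^2(T,F)$. Every $\theta$ in the image of this map satisfies $\varphi\circ\theta=0$ in $\Ext^2(T,T)$ and $\theta\circ\varphi=0$ in $\Ext^2(F,F)$.
\end{enumerate}
\end{Lema}
\noindent\textit{Proof.} (a) Let $j$ be the inclusion of the complement of $\operatorname{Supp}T$. Then $j_*j^*F=F$ and $R^1j_*j^*F=0$. By induction on the length of $A$, the sheaf $F_A=j_*j^*E_A$ is a flat deformation of $F$. The map $E_A\to F_A$ is injective on the closed fibre, so its cokernel is flat. This construction is inverse to taking kernels.

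(b) Let $\iota:E\to F$ be the inclusion. Since $\Hom(E,F)=\Hom(F,F)$, the space $T^1(\varphi)$ consists of the pairs $\eta\in\Ext^1(E,E)$, $\zeta\in\Ext^1(F,F)$ with $\iota\eta=\zeta\iota$. Now use the exact sequence
$$0\to\Ext^1(F,F)\to\Ext^1(E,F)\overset{\delta}{\to}\Ext^2(T,F)\to\Ext^2(F,F)$$
and put $\theta=\delta(\iota\eta)$. The equality $\varphi\circ\theta=0$ follows from $\varphi\iota=0$. \hfill$\Box$

\begin{Lema}\label{quot}
Let $\Lambda$ be a linear space of codimension $q$. Let $\sigma_i\in H^0(2\OO(m_i))$, $1\le i\le k\le2$, be generically independent on $\Lambda$, where $k\le\dim\Lambda$. Put $Q=2\OO_\Lambda/(\sigma_1,\dots,\sigma_k)$ and $E=\ker(2\OO\to Q)$. Then
$$\Hom(E,Q)\simeq\Hom(Q,Q(1))^{\oplus q}\oplus\bigoplus_iH^0(Q(m_i)).$$
Suppose that $Q=\II_{D/\Lambda}(1)$, or that $k=2$ and $\det(\sigma_1,\sigma_2)$ defines a normal hypersurface of $\Lambda$. Then the Quot scheme of $2\OO$ is smooth at $Q$, and all deformations of this quotient arise by deforming $\Lambda$ and the $\sigma_i$.
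\end{Lema}
\noindent\textit{Proof.} We have $E=\II_\Lambda v_1+\II_\Lambda v_2+\sum\OO\sigma_i$, whence $E|_\Lambda\simeq qQ(-1)\oplus\bigoplus\OO_\Lambda(-m_i)$. This gives the formula. In both special cases $Q$ is torsion free of rank 1 on a normal, linearly normal variety, so every map $Q\to Q(1)$ is multiplication by a linear form. Hence the smooth space of data $(\Lambda,\sigma_i)$ maps to the Quot scheme with surjective differential. \hfill$\Box$

\medskip
When $\Lambda$ has codimension 2, the sheaf $G(\Lambda,D)$ has further deformations, namely cones over null correlation bundles. For a 4-dimensional $V\subset S_1$ and $0\ne\omega\in\wedge^2V$, let $K=\ker(V\otimes\OO\to\OO(1))$ and $F(V,\omega)=K/\omega\OO(-1)$. The Koszul complex gives a resolution
\begin{equation}\label{null}
0\to\wedge^4V\otimes\OO(-3)\to\wedge^3V\otimes\OO(-2)\to(\wedge^2V/\kk\omega)\otimes\OO(-1)\to F(V,\omega)\to0.
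\end{equation}
The sheaves with decomposable $\omega$ are exactly the $G(\Lambda,D)$ with $\operatorname{codim}\Lambda=2$.

Let $b\ne\emptyset$ be positive or equal to $(0)$, with $b_1\le n-4$. For $Z\in\mathrm{Hilb}^{p_b}(\PP^n)$ put $W_Z=H^0(\II_Z(1))$. By (\ref{IZ}), or trivially if $Z$ is a point, $H^0(\OO_Z)=\kk$, and the $W_Z$ form a vector bundle of rank $\ge3$ whose formation commutes with base change. Identify $\wedge^2V$ with its dual by the wedge product. Then the scheme of epimorphisms $F(V,\omega)\to\OO_Z(-1)$ is
$$\mathcal Y=\{(V,\omega,\varphi,Z)\ |\ \omega,\varphi\in\PP(\wedge^2V),\ \varphi\wedge\omega=0,\ \varphi\in\wedge^2W_Z\}.$$

\begin{Lema}\label{nullc}
The family $F(V,\omega)$ is miniversal at each of its points. If $E$ is the kernel corresponding to $y\in\mathcal Y$, then $\Ext^1(E,E)\simeq T_y\mathcal Y$.
\end{Lema}
\noindent\textit{Proof.} The resolution (\ref{null}) is linear, so it lifts to any deformation. The first map of the lift determines $V_A$. The rows of the second are linear syzygies of $V_A$ and span a direct summand of rank 5 in $\wedge^2V_A$, which determines $\omega_A$. This proves the first claim. The resolution also shows that $F=F(V,\omega)$ is simple.

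Put $T=\OO_Z(-1)$ and $\Gamma=\{V=0\}$. Since $\operatorname{codim}Z\ge4$, we have $\Ext^i(T,F)=0$ for $i\le1$, and $\Ext^2(T,F)=\Hom(T,\OO_\Gamma(1))$. By Lemma \ref{elem}(b) it suffices to show that $\theta\mapsto\varphi\circ\theta$ is injective. We may assume that $\Gamma\subset Z$ and localize at the generic point of $\Gamma$. As $W_Z\subset V$, there we have $T=\OO/(y_1,y_2,y_3,y_4^m)$ for a basis $y_i$ of $V$, and $\Ext^2(T,F)$ has length 1. On the Koszul complex of $T$ its generator takes the values $y_i\wedge y_j$ and $y_4^{m-1}y_i\wedge y_4$, where $i,j\le3$. Their images under $\varphi$ are not all zero in $T$. The Koszul complex computing $\Ext^*(T,T)$ has zero differential, so the assertion follows. \hfill$\Box$

\begin{Lema}\label{point}
Let $n=3$, let $F$ be as in {\rm(I)}, and let $E$ be the kernel of an epimorphism $\varphi:F\to\OO_p$. If $c\ne2,3$, then $T^1(\varphi)=\Ext^1(E,E)$. If $c\in\{2,3\}$, this equality fails for some $(F,p,\varphi)$.
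\end{Lema}
\noindent\textit{Proof.} We apply Lemma \ref{elem}(b). Put $\alpha=(f,g,h)$. If $\alpha(p)\ne0$, then $\Ext^2(\OO_p,F)=0$. Otherwise $\Ext^2(\OO_p,F)\simeq\Ext^3(\OO_p,\OO(-c))$ is spanned by one class $\theta$. Let $u$ be the linear combination of $f,g,h$ that $\varphi$ defines near $p$, and write $u=\sum a_iy_i$ in local coordinates. The image of $\theta$ in $\Ext^2(\OO_p,\OO/u)$ is the Koszul cocycle $(a_1,a_2,a_3)$. Hence $\varphi\circ\theta=0$ if and only if $d_pu=0$.

If $c=1$, or if $\varphi$ vanishes on $2\OO$, then $u$ is a nonzero linear form, so $\varphi\circ\theta\ne0$. Let $c\ge4$, and let $\varphi$ be nonzero on a section $\OO\to F$. The composition $\OO\to\OO_p\to F[2]\to\OO(-c)[3]$ is Serre dual to the evaluation of forms of degree $c-4$ at $p$, so $\theta\circ\varphi\ne0$. This proves the first claim.

Let $c\in\{2,3\}$. Take $\alpha=(x_1^c,x_2^c,x_0)$, $p=(0:0:0:1)$ and $u=x_1^c$, so that $\varphi\circ\theta=0$. The resolution of $F$ gives $\Ext^2(F,F)=0$, so $\theta=\delta(\xi)$ for some $\xi\in\Ext^1(E,F)$. The class $\varphi\xi$ comes from $\Ext^1(F,\OO_p)$, onto which $\Ext^1(F,F)$ surjects. So we may change $\xi$ to get $\varphi\xi=0$, and then $\xi$ comes from $\Ext^1(E,E)$. \hfill$\Box$

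\section{Smooth moduli schemes}

\begin{Teo}\label{smooth}
The schemes declared smooth in Theorem \ref{main} are smooth.
\end{Teo}
\noindent\textit{Proof.} The singular locus is closed and $B$-invariant. So, apart from the reduced point $\MM_0(0)$, it suffices to show that every Borel sheaf $E$ in these schemes is stable and unobstructed. Stability is automatic if $c_1=1$ or $d$ is odd. Below, ``lifts'' refers to an arbitrary surjection $A'\to A$.

1) \textit{$\MM_1(c,b)$ with $b$ positive.} We have the triple (\ref{odd}). By (\ref{IZ}), (D1) and the remark after (D3), every $E_A$ is an extension of some $\II_{Z_A/H_A}(1-c)$ by $2\OO_A$. Its class lies in
$$\Hom(\II_{Z_A/H_A}(1-c),2\OO_{H_A}(1))=2H^0(\OO_{H_A}(c)).$$
The hyperplane lifts, then $Z_A$ lifts by \cite{SS}, and then the class lifts. So $E_A$ lifts.

2) \textit{Case (3b) with $(d,b)\ne(3,\emptyset)$.} We have the triple (\ref{even}). Put $G=G(\Lambda,D)$ and $J=\II_{Z/\Lambda}(1-d)$. Since $G$ is linearly presented and $H^0(J(2))=H^1(J(1))=0$, we have $\Ext^1(G,J)=0$. Thus every $E_A$ is an extension of some $J_A$ by some $G_A$.

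Let $N=2$. Then $\Lambda$ is a hyperplane and $J_A=\II_{Z_A/\Lambda_A}(1-d)$. By (D2), $G_A$ is the cokernel of a map $\OO_A(-2)\to3\OO_A(-1)$. The sheaf $G|_\Lambda$ has homological dimension $\le1$ on $\Lambda$, and $\operatorname{codim}_\Lambda Z\ge3$. Therefore the extension class lies in
$$\Hom(J_A,G_A|_{\Lambda_A}(1))=H^0(G_A|_{\Lambda_A}(d)).$$
As $H^1(G|_\Lambda(d))=0$, all the data lift.

Let $N\ge3$. By Lemma \ref{elem}(a), $E_A\subset2\OO_A$ with flat quotient, and by Lemma \ref{quot}, $G_A=G(\Lambda_A,D_A)$. By (D3), $J_A=f_A\II_{Z_A/\Lambda_A}(1)$ inside $\II_{D_A/\Lambda_A}(1)$, for a form $f_A$ of degree $d$. Since $D\not\subset Z$, this inclusion means exactly that $f_A$ vanishes on $D_A$. Again all the data lift.

3) \textit{Cases (3a) and (3d).} In case (3a), $E=G(\Lambda,D)$ by Lemma \ref{struct}(b). It is unobstructed by Lemmas \ref{elem}(a) and \ref{quot} if $N\ge3$, and by Lemma \ref{nullc} if $N=2$.

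In case (3d), Lemma \ref{struct}(b) and (\ref{cyclic}) show that $E$ comes from a point of $\mathcal Y$. By (\ref{IZ}), $\dim W_Z=3$, so $\PP(\wedge^2W_Z)$ parametrizes the 2-dimensional subspaces of $W_Z$. Choosing successively $Z$, $\varphi$, $V$ and $\omega$ presents $\mathcal Y$ as a tower of Grassmann bundles over a smooth Hilbert scheme. So $E$ is unobstructed by Lemma \ref{nullc}.

4) \textit{Cases (3c) and (3e), $\MM_0(n-2,3,\emptyset)$, and $\MM_1(c,(0))$ with $n\ge4$.} When $d=2$, a strictly semistable sheaf would give $p_b=2p_a$ for some tail $a$. This is impossible if $b=(0)$, or if $b$ is positive and nonempty. So $E$ is stable.

Take $F=\coker\alpha$ from Lemma \ref{twoterm}. If $b=\emptyset$, then $E=F$ is unobstructed by (D2). Otherwise $F/E$ is $\OO_p$ or, by (\ref{cyclic}), $\OO_Z(-1)$. Its support has codimension $\ge4$, so Lemma \ref{elem}(a) applies. In the first case $E_A$ is given by $\alpha_A$, a point $p_A$ and an epimorphism $\varphi_A:L_0\to\OO_{p_A}$ with $\varphi_A\alpha_A=0$. We lift $p_A$ and $\varphi_A$ arbitrarily. Then $\alpha_A$ lifts compatibly, because $\mathcal Hom(L_1,L_0)$ is globally generated.

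In the second case $d=2$, and $\varphi_A$ is a unimodular row over $A=H^0(\OO_{Z_A})$. The condition is that both entries of $\varphi_A\alpha_A$ lie in $W_{Z_A}$. Again we lift $Z_A$ and $\varphi_A$ first, and then $\alpha_A$.

5) \textit{$\MM_1(c,(0))$ with $n=3$, $c\ne2,3$.} By Lemma \ref{quasi}, $E=\ker(\varphi:F\to\OO_p)$. The deformations of $\varphi$ are unobstructed, as in 4), and they fill $\Ext^1(E,E)$ by Lemma \ref{point}.

6) \textit{$\MM_0(3)$.} Here $E=\ker(2\OO\to Q)$ with $Q$ of length 3, and by stability every $\OO v\subset Q$ has length $\ge2$. This excludes $Q=\OO_p\oplus Q'$ with $p\in\operatorname{Supp}Q'$. So $Q$ or its dual $\mathcal Ext^n(Q,\OO)$ is the structure sheaf of a subscheme. Duality preserves deformations, and $\mathrm{Hilb}^3(\PP^n)$ is smooth, so $Q$ is unobstructed. Its sections lift, and $E$ is unobstructed by Lemma \ref{elem}(a). \hfill$\Box$

\section{Singular moduli schemes}

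\begin{Teo}\label{singular}
All the other schemes listed in Section \ref{intro} are singular.
\end{Teo}
\noindent\textit{Proof.} Every remaining scheme $\MM$ falls under one of the following cases.
\begin{center}
\begin{tabular}{|c|l|}
\hline
1)& $b$ has at least two zeros; $\MM_0(d)$ with $d\ge5$\\
\hline
2)& $b=(b',0)$ with $b'$ positive, and either $b'\ne\emptyset$, or $c_1=0$ and $N\ge3$\\
\hline
3)& $\MM_0(e,d,b)$ with $b\ne\emptyset$, $b_1=e-1$\\
\hline
4)& $\MM_0(n-2,d,(0))$ with $d,n\ge4$; $\MM_1(c,(0))$ with $n=3$, $c\in\{2,3\}$\\
\hline
5)& $\MM_0(n-2,1,b)$ with $b$ as in Lemma \ref{nullc} and $\dim W_Z\ge4$\\
\hline
6)& $\MM_0(e,d,b)$ with $N\ge3$, $d\le2$, $b\ne\emptyset$ positive, $b_1\le e-2$\\
\hline
7)& $\MM_0(e,3,\emptyset)$ with $N\ge3$\\
\hline
8)& $\MM_0(e,2,\emptyset)$, $\MM_0(2)$, $\MM_0(4)$\\
\hline
\end{tabular}
\end{center}
Note that if $\MM$ is smooth, the dimension of its tangent space is constant along connected families.

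1) Let $F$ be a general standard sheaf whose tail has two zeros fewer. For $\MM_0(d)$, let $F$ be the kernel of a general map from $2\OO$ onto $d-2$ points. For a general point $p$, the sheaf $E=\ker(F\to F|_p)$ is stable. By Lemma \ref{elem}(a), its deformation space is the product of that of $F$ and the germ of the Quot scheme at $2\OO\to2\OO_p$. This germ has tangent dimension $4n$, whereas the nearby quotients supported at two points have tangent dimension $2n+2$. So it is singular.

2) Let $F$ be a general standard sheaf with tail $b'$. It has depth $\ge2$ at all closed points. There is a point $p$ near which $F\simeq\OO\oplus\II_Y$, with $Y$ smooth of codimension $s\ge3$. Indeed, take a general point of a top-dimensional component of $Z$ if $b'\ne\emptyset$, and of $\operatorname{Supp}(2\OO/F)$ otherwise.

Let $\MM'\ni F$ be the open subscheme of stable sheaves with depth $\ge2$ at closed points. Let $\mathcal P$ be the scheme of epimorphisms $F'\to\OO_{p'}$, $F'\in\MM'$, with stable kernel $E'$. The morphism $\mathcal P\to\MM$ is injective, because $F'/E'$ is the largest subsheaf of finite length in $E'^{\vee\vee}/E'$. By Lemma \ref{elem}(a) it is \'etale wherever $F'$ is locally free at $p'$.

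Suppose that $\MM$ is smooth. Then $\MM'$ is smooth at $F$. By Lemma \ref{elem}(a), every deformation of $F$ has the form $\OO_A\oplus\II_{Y_A}$ near $p$, and is therefore trivial there. So at the point $\OO\oplus\II_Y\to\OO\to\OO_p$ the scheme $\mathcal P$ is formally the product of a smooth germ and the cone of $2\times s$ matrices of rank $\le1$. Thus $\mathcal P$ is integral and singular there. But an injective, generically \'etale morphism from a variety to a smooth variety is an open immersion, by Zariski's Main Theorem. This is a contradiction.

3) Let $m\ge1$ be the number of entries of $b$ equal to $e-1$. For a linear space $\Pi\simeq\PP^{N+1}$ put
$$\ell(E)=\operatorname{length}\mathcal Ext^N_\Pi(E|_\Pi,\OO_\Pi).$$
This function is upper semicontinuous on the open set of sheaves which are Tor-independent of $\OO_\Pi$ and have torsion free restriction. For $E=\ker(2\OO\to Q)$ and general $\Pi$, it is the length of the largest finite length subsheaf of $Q|_\Pi$.

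Let $E$ be a general standard sheaf. At $m$ points, $E|_\Pi$ is locally the kernel of an epimorphism from $2\OO_\Pi$ to the residue field. By Lemma \ref{elem}(a) these points persist under deformation, so $\ell\ge m$ in a neighbourhood of $E$. We shall connect $E$, through stable sheaves, to a sheaf $E'$ with $\ell(E')<m$. Taking $\Pi$ general for both, we conclude that their connected component is reducible, so $\MM$ is singular.

Let $d\ge2$. In (II), first specialize $Z$ so that it contains $D$, and then move $f$ to a form not vanishing on $D$. The largest finite length subsheaf of $Q|_\Pi$ is then the restriction of $f\II_{D/\Lambda}/f\II_{Z/\Lambda}$. So $\ell(E')=m-1$.

Let $d=1$. In (III), specialize $\lambda$ to 0. Writing $\II_{Z/\Lambda}=u\II_{Z'/\Lambda}$, we then have $Q=2\OO_\Lambda/\II_{Z'/\Lambda}\cdot(ul_1,ul_2)$. Now move $(ul_1,ul_2)$, through linearly independent pairs, to a coprime pair of forms of degree $m+1$. Then $Q|_\Pi=\OO_{\PP^1}(m+1)$, so $\ell(E')=0$.

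4) In the first case take $F$ of type (II) with $Z=\emptyset$ and $\Lambda=\{h=0\}$. It has a resolution
$$0\to\OO(-2)\oplus\OO(-d)\overset{\alpha}{\longrightarrow}3\OO(-1)\oplus\OO(1-d)\to F\to0,\qquad\alpha=\begin{pmatrix}\mathbf l&\mathbf f\\0&h\end{pmatrix},$$
where the column $\mathbf l$ consists of the three equations of $D$. As $d\ge4$, the zero entry stays zero under deformation. An epimorphism $F\to\OO_p$ given by a row $(\mathbf u,1)$ is subject to the equations
$$\mathbf u\cdot\mathbf l(p)=0,\qquad\mathbf u\cdot\mathbf f(p)+h(p)=0.$$
Take $\mathbf u=0$ and $p\in D$. There the second equation defines a smooth germ, on which the first is nonzero and vanishes to order two. By (D2) and Lemma \ref{elem}(a), $\MM$ is singular at the kernel.

In the second case the triples $(F,p,\varphi)$ form a smooth connected family, as in step 4) of the proof of Theorem \ref{smooth}. We have $T^1(\varphi)=\Ext^1(E,E)$ for general $p$. By Lemma \ref{point}, $\dim\Ext^1(E,E)$ is not constant on this family.

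5) Take $y\in\mathcal Y$ with $V\subset W_Z$ and with $\omega,\varphi$ decomposable. The corresponding kernel is stable. The locus $\mathcal Y'=\{V\subset W_Z\}$ is smooth, and it coincides with $\mathcal Y$ on its dense open subset where $\varphi$ is indecomposable. Keeping $\varphi$ fixed, we can move $V$ out of $W_Z$. So $\mathcal Y\ne\mathcal Y'$ near $y$, and the tangent dimension of $\mathcal Y$ jumps at $y$. By Lemma \ref{nullc}, so does that of $\MM$.

6) Let $F=\ker(2\OO\to Q)$ be as in the second part of Lemma \ref{quot}, with $\dim\Lambda=e+d-1$, $k=d$, and general linear $\sigma_i=l_{i1}v_1+l_{i2}v_2$. Note that $\operatorname{codim}\Lambda\ge2$. Put $D=\{l_{11}=l_{12}=0\}\subset\Lambda$. Choose a flag scheme $Z\subset\Lambda$ of type $b$, with $D\not\subset Z$ if $d=1$, and $Z\subset D$ if $d=2$. Then $F$ has depth $\ge3$ along $Z$. Let $E$ be the kernel of the map $F\to\OO_Z(-1)$ sending $\sigma_d$ to 1 and the other generators to 0. It is stable.

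By Lemmas \ref{elem}(a) and \ref{quot}, we deform $E$ by deforming $\Lambda$, the $\sigma_i$, $Z$, and the scalars $\varphi_j(x)$ to which the generators $xv_j$ are sent. Changing the basis $\sigma_i$, which contributes a smooth factor, we keep their images fixed. The relations of $F$ require that on $Z$, for all linear equations $x,y$ of $\Lambda$,
\begin{gather*}
x=l_{d1}\varphi_1(x)+l_{d2}\varphi_2(x),\qquad\varphi_j(x)y=\varphi_j(y)x,\\
l_{11}\varphi_1(x)+l_{12}\varphi_2(x)=0\quad\text{if }d=2.
\end{gather*}
The first equations put $Z$ in a linear space of dimension $\dim\Lambda$, so they define a smooth germ. On it the second ones become $l_{dj}\cdot\varphi_1\wedge\varphi_2=0$ on $Z$, and are not identically satisfied. They vanish to order at least two, and so do the last equations, since $Z\subset D$ when $d=2$. Hence $\MM$ is singular at $E$.

7) The sheaves of type (II) with $d=3$, $Z=\emptyset$ form a connected family of stable sheaves. They are covered by Lemma \ref{quot} with $(m_1,m_2)=(1,2)$ and $\det(\sigma_1,\sigma_2)=f$. By Lemma \ref{elem}(a), $\dim\Ext^1(E,E)=\dim\Hom(E,Q)-3$. The numbers $h^0(Q(m_i))$ are constant. A general $f$ defines a normal hypersurface, and then $\Hom(Q,Q(1))$ consists of linear forms. For $D=\{x=y=0\}$ and $f=x^2z-y^3$, it also contains multiplication by $xz/y=y^2/x$. So $\dim\Ext^1(E,E)$ is not constant.

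8) Let $I$ be the ideal sheaf of a linear space of dimension $e$, of a point, or of two distinct points, respectively. It moves in a smooth family $I_s$ with injective Kodaira--Spencer map, of dimension $\gamma=N(e+1)$, $n$, or $2n$.

By Luna's slice theorem, the completed local ring of $\MM$ at $I\oplus I$ is the ring of $GL_2$-invariant functions on the miniversal deformation space, which lies in $\Ext^1(I,I)\otimes\mathfrak{gl}_2$; cf.\ \cite[Section 4]{LS}. Let $a_i$ be the matrix coordinates. On the family $I_s\oplus I_{s'}$, the invariants $\operatorname{tr}a_i$ and $\operatorname{tr}a_ia_j$ become symmetric functions with leading terms $s_i+s_i'$ and $s_is_j+s_i's_j'$. So the local ring maps onto $\kk[[s,s']]^{\mathfrak S_2}$, and its embedding dimension is at least $\gamma(\gamma+3)/2$.

If $\MM$ were smooth, this would be at most the dimension of the connected component of $I\oplus I$. We compute that dimension in each case.
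\begin{itemize}
\item For $\MM_0(2)$, all deformations of $I\oplus I$ have colength 2 in $2\OO$, and are $S$-equivalent to sums of two ideals of points. The dimension is $2n$.
\item For $\MM_0(4)$, the sheaf deforms to the kernel of a general map onto four points. The dimension is $4n+1$.
\item For $\MM_0(n-2,2,\emptyset)$, it deforms to the stable cokernel of a general map $2\OO(-2)\to4\OO(-1)$. By (D2) the dimension is $8n-11$, while $\gamma(\gamma+3)/2=(n-1)(2n+1)$.
\item For $\MM_0(e,2,\emptyset)$ with $N\ge3$, it deforms to the stable sheaf $F$ of case 6). By Lemma \ref{quot} the dimension is $(N-1)(e+2)+4e+1<2\gamma$.
\end{itemize}
In all four cases the dimension is less than $\gamma(\gamma+3)/2$, so $\MM$ is singular. \hfill$\Box$

\end{document}
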